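\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A short proof of the isometrisability criterion for group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
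  Ben Yaacov and Melleray proved that a group of homeomorphisms of a separable metrisable space preserves some compatible metric exactly when its action is uniformly topologically equicontinuous.
  We give a short, self-contained proof, in which the metric comes from one explicit recursion on families of sets.
  It uses neither a quotient space nor paracompactness.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

When can a group $G$ acting by homeomorphisms on a space $X$ be made to act by isometries?
Call the action $G \curvearrowright X$ \emph{isometrisable} if some $G$-invariant metric induces the topology of $X$.
The problem is to recognise such actions in purely topological terms.

For one homeomorphism of a locally compact separable metrisable space, Marjanović \cite{Mar69} found the answer: its powers have to be evenly continuous as maps into the one-point compactification.
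Extensions are due to Borges \cite{Bor71} and Kiang \cite{Kia73}.
Ben Yaacov and Melleray then disposed of local compactness, by means of the following strengthening of Royden's topological equicontinuity \cite{Roy88}.

\begin{dfn*}[Ben Yaacov and Melleray \cite{BM16}]
  The action $G \curvearrowright X$ is \emph{uniformly topologically equicontinuous} if, whenever $V$ is open and $x \in V$, one can find an open set $U$, with $x \in U \subseteq V$, such that every point of $X$ has an open neighbourhood $W$ for which
  \[
    \forall g \in G \quad gW \cap U \neq \emptyset \ \Longrightarrow\ gW \subseteq V.
  \]
\end{dfn*}

The purpose of this note is to give a simpler proof of their main theorem.

\begin{thm*}[Ben Yaacov and Melleray \cite{BM16}]
  An action of a group by homeomorphisms on a second countable metrisable space is isometrisable if and only if it is uniformly topologically equicontinuous.
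\end{thm*}

The proof in \cite{BM16} goes through the space of orbit closures.
This quotient is shown to be metrisable, hence paracompact, and its locally finite covers are lifted to $X$.
They are used to build an invariant pseudometric for each point of $X$, and a Lindelöf argument selects countably many of these to be combined into a metric.
Ancel \cite{Anc21} later proved a version for Hausdorff spaces in which the orbit space is assumed to be paracompact and regular.
It too produces a family of pseudometrics, from which a metric is extracted in the separable case.

Local finiteness is needed in \cite{BM16} in order to impose the displayed condition on $W$ for infinitely many pairs $(U,V)$ at once.
Our observation is that finitely many pairs at a time suffice.
We list the suitable pairs of basic open sets, and let $\cW_n$ consist of the sets which satisfy the condition for the first $n$ of them.
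A recursion, formula \eqref{eq:Witness} below, turns these families into invariant families $\cU_k$ such that the union of two intersecting members of $\cU_{k+1}$ lies in $\cU_k$.
The usual chain construction then gives the metric itself.
The quotient, the locally finite covers and the pointwise pseudometrics all disappear.

The tools come from classical metrisation theory.
The sequence $(\cW_n)$ is an invariant form of the strong developments in Moore's metrisation theorem (see \cite[Section 5.4]{Eng89}), and the condition on $(\cU_k)$ is that of Alexandroff and Urysohn \cite{AU23}.
To pass from one to the other we let each set carry its own index, and use the smaller index when two sets meet.
This device is adapted from Frink's proof of her neighbourhood criterion \cite[Theorem 3]{Fri37}, and the chain estimate goes back to the same paper.
None of these results is assumed: Sections \ref{sec:Families} and \ref{sec:Chains} contain the entire proof.
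Section \ref{sec:Nonseparable} is a complement on the role of second countability.

\section{Admissible families}
\label{sec:Families}

From now on $G$ acts by homeomorphisms on a nonempty topological space $X$.
Neighbourhoods need not be open, and $\cP(X)$ denotes the family of all subsets of $X$.

\begin{dfn}
  A family $\cW \subseteq \cP(X)$ is \emph{admissible} if it is closed under taking subsets and $G$-translates, and every point of $X$ has a neighbourhood belonging to $\cW$.

  A sequence $\cP(X) = \cW_0 \supseteq \cW_1 \supseteq \cdots$ of admissible families is \emph{fine} if for every $x \in X$, every neighbourhood $V$ of $x$ and all large enough $n$, there is a neighbourhood $A \in \cW_n$ of $x$ such that
  \begin{equation}
    \label{eq:Fine}
    A \cup B \subseteq V \quad \text{for every $B \in \cW_n$ which meets $A$.}
  \end{equation}
\end{dfn}

One should think of $\cW_n$ as the sets of diameter at most $1/n$.
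Note that a finite intersection of admissible families is admissible.

\begin{lem}
  \label{lem:Fine}
  If $X$ is second countable and $G \curvearrowright X$ is uniformly topologically equicontinuous, then there is a fine sequence.
\end{lem}
\begin{proof}
  For open sets $U$ and $V$, put
  \[
    \cS(U,V) = \{ A \subseteq X : \text{every translate $gA$ which meets $U$ is contained in $V$} \}.
  \]
  This family is closed under subsets and translates, and can only grow when $U$ shrinks.
  The hypothesis on the action says that for $V$ open and $x \in V$, the family $\cS(U,V)$ is admissible for some open $U \ni x$.
  Fix a countable basis, and list as $(U_i,V_i)_{i \geq 0}$, possibly with repetitions, the pairs of basic sets for which $\cS(U_i,V_i)$ is admissible.
  The families
  \[
    \cW_0 = \cP(X), \qquad \cW_n = \bigcap_{i<n} \cS(U_i,V_i) \quad (n \geq 1)
  \]
  are admissible and decrease.

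  Let $V$ be a neighbourhood of $x$.
  Applying the hypothesis to a basic set between $x$ and $V$, and shrinking the resulting $U$ to a basic set, we find $i$ with $x \in U_i$ and $V_i \subseteq V$.
  For any $n > i$, choose a neighbourhood $A \in \cW_n$ of $x$ contained in $U_i$.
  If $B \in \cW_n$ meets $A$, then $A$ and $B$ are members of $\cS(U_i,V_i)$ which meet $U_i$, so $A \cup B \subseteq V_i \subseteq V$.
\end{proof}

\begin{lem}
  \label{lem:Union}
  Let $(\cW_n)$ be a fine sequence.
  There are admissible families $\cU_k \subseteq \cW_k$, with $\cU_0 = \cP(X)$, such that
  \begin{equation}
    \label{eq:Union}
    A, B \in \cU_{k+1} \ \text{ and } \ A \cap B \neq \emptyset \quad \Longrightarrow \quad A \cup B \in \cU_k.
  \end{equation}
\end{lem}
\begin{proof}
  Given $\cU_k$, call an integer $n > k$ a \emph{witness} for a set $A$ if
  \begin{equation}
    \label{eq:Witness}
    A \in \cW_n, \quad \text{and} \quad A \cup B \in \cU_k \ \text{ for every $B \in \cW_n$ which meets $A$.}
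  \end{equation}
  Let $\cU_{k+1}$ consist of the sets which have a witness, so $\cU_{k+1} \subseteq \cW_{k+1}$.

  Since $\cW_n$ and $\cU_k$ are closed under subsets and translates, a witness for $A$ is also a witness for every subset and every translate of $A$.
  Given $x \in X$, take a neighbourhood $V \in \cU_k$ of $x$, and then $n > k$ and a neighbourhood $A \in \cW_n$ of $x$ satisfying \eqref{eq:Fine}.
  All subsets of $V$ lie in $\cU_k$, so $n$ is a witness for $A$.
  Hence $\cU_{k+1}$ is admissible.

  Finally, suppose that $A$ and $B$ meet and have witnesses $n$ and $m$ respectively, say with $n \leq m$.
  Then $B \in \cW_m \subseteq \cW_n$, and $A \cup B \in \cU_k$ by \eqref{eq:Witness}.
\end{proof}

\section{Chains and isometrisability}
\label{sec:Chains}

The next lemma is a standard form of Frink's estimate \cite{Fri37}.
We include the textbook proof (compare \cite[Chapter 6]{Kel55}).

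\begin{lem}
  \label{lem:Chain}
  Let $\rho \colon X^2 \to [0,1]$ be symmetric and zero on the diagonal, and assume that
  \begin{equation}
    \label{eq:Quasi}
    \rho(x,z) \leq \sqrt{2} \, \max \{ \rho(x,y), \rho(y,z) \} \quad \text{for all } x,y,z \in X.
  \end{equation}
  Define the length of a chain $x_0,\ldots,x_m$ of points to be $\sum_{i<m} \rho(x_i,x_{i+1})$, and let $d(x,y)$ be the infimum of the lengths of chains from $x$ to $y$.
  Then $d$ is a pseudometric and $d \leq \rho \leq 2d$.
\end{lem}
\begin{proof}
  Chains can be reversed and concatenated, so $d$ is a pseudometric, and one-step chains give $d \leq \rho$.
  We show by induction on $m$ that $\rho(x_0,x_m) \leq 2s$ for every chain $x_0,\ldots,x_m$ of length $s$.
  This is clear for $m = 0$.
  For $m \geq 1$, take the largest $j < m$ such that $x_0,\ldots,x_j$ has length at most $s/2$.
  Then $x_{j+1},\ldots,x_m$ also has length at most $s/2$, trivially if $j = m-1$ and by maximality of $j$ otherwise.
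  By induction, $\rho(x_0,x_j) \leq s$ and $\rho(x_{j+1},x_m) \leq s$.
  As $\rho(x_j,x_{j+1}) \leq s$ too, two applications of \eqref{eq:Quasi} give $\rho(x_0,x_m) \leq 2s$.
\end{proof}

\begin{thm}
  \label{thm:Main}
  Assume that $X$ is second countable and metrisable.
  Then uniform topological equicontinuity of $G \curvearrowright X$ is necessary and sufficient for its isometrisability.
\end{thm}
\begin{proof}
  For necessity, fix a compatible invariant metric.
  Given an open set $V \ni x$, choose $r > 0$ such that $V$ contains the open ball of radius $3r$ about $x$, and let $U$ be the open ball of radius $r$ about $x$.
  If $W$ is any open ball of radius $r$, then each $gW$ has diameter at most $2r$, so it lies in $V$ as soon as it meets $U$.

  For sufficiency, take $(\cW_n)$ from Lemma \ref{lem:Fine} and $(\cU_k)$ from Lemma \ref{lem:Union}, and set
  \[
    \rho(x,y) = \inf \bigl\{ 2^{-k/2} : \{x,y\} \in \cU_k \bigr\}.
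  \]
  This function is symmetric, $G$-invariant and zero on the diagonal, and its nonzero values are of the form $2^{-k/2}$ with $k \geq 0$.
  Taking $A = B$ in \eqref{eq:Union} shows that the families $\cU_k$ decrease, so
  \[
    \rho(x,y) \leq 2^{-k/2} \quad \Longleftrightarrow \quad \{x,y\} \in \cU_k.
  \]
  By \eqref{eq:Union}, if $\{x,y\}$ and $\{y,z\}$ belong to $\cU_{k+1}$ then $\{x,z\} \in \cU_k$.
  Together with $\rho \leq 1$, this gives \eqref{eq:Quasi}.
  Lemma \ref{lem:Chain} now provides a pseudometric $d$ with $d \leq \rho \leq 2d$.
  It is $G$-invariant, because translating a chain does not change its length.

  It remains to compare the topologies at a point $x$.
  For each $k$ there is a neighbourhood $A \in \cU_k$ of $x$, and $d(x,y) \leq \rho(x,y) \leq 2^{-k/2}$ for all $y \in A$.
  So every $d$-ball about $x$ is a neighbourhood of $x$.
  Conversely, given a neighbourhood $V$ of $x$, take $n$ and $A \ni x$ as in \eqref{eq:Fine}.
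  If $2d(x,y) \leq 2^{-n/2}$, then $\{x,y\}$ belongs to $\cU_n \subseteq \cW_n$ and meets $A$, whence $y \in V$.
  Thus $d$ induces the topology of $X$, and since $X$ is $T_0$ it is a metric.
\end{proof}

\section{Separable and non-separable spaces}
\label{sec:Nonseparable}

Metrisability of $X$ was used only through the $T_0$ axiom, and second countability only in Lemma \ref{lem:Fine}.
The argument therefore also proves an equivariant form of Moore's metrisation theorem.

\begin{prp}
  An action by homeomorphisms on a nonempty $T_0$ space is isometrisable if and only if it admits a fine sequence.
\end{prp}
\begin{proof}
  The proof of Theorem \ref{thm:Main} builds a compatible invariant metric from any fine sequence.
  Conversely, given such a metric, let $\cW_n$ consist of the sets of diameter at most $1/n$, for $n \geq 1$.
  These families are admissible, and for large $n$ the ball $A$ of radius $1/(2n)$ about $x$ satisfies \eqref{eq:Fine}.
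\end{proof}

Second countability cannot, however, be dropped from Theorem \ref{thm:Main}.
To see this we unfold the classical space associated with an almost disjoint family (see Mrówka \cite{Mro54}).

\begin{exm}
  There is a uniformly topologically equicontinuous action on a locally compact metrisable space which is not isometrisable.
\end{exm}
\begin{proof}
  Consider the connected bipartite graph whose vertices are the nodes and the infinite branches of the rooted binary tree, each branch being joined to the nodes on it.
  Let $X$ be the vertex set of its universal covering tree, $p$ the covering map, and $G$ the deck group, which acts freely and transitively on each fibre of $p$.
  Call $v \in X$ a \emph{limit vertex} if $p(v)$ is a branch, and in that case let $S_v$ consist of $v$ and the vertices adjacent to it.
  Note that $p$ is injective on $S_v$.
  The basic neighbourhoods of a limit vertex $v$ are the cofinite subsets of $S_v$ containing $v$, and all other vertices are isolated.
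  Then $G$ acts by homeomorphisms.
  If we root the covering tree at a limit vertex, the sets formed by a limit vertex and its children partition $X$ into open copies of a convergent sequence with its limit.
  Hence $X$ is locally compact and metrisable.

  Given an open set $V \ni x$, let $U = \{x\}$ if $x$ is isolated, and $U = V \cap S_x$ otherwise.
  We find the required neighbourhood $W$ of a point $y$.
  If $y$ is isolated, take $W = \{y\}$.
  If $y = hx$ with $h \in G$, take $W = hU$; this works because $gU \cap U = \emptyset$ for $g \neq 1$.
  Otherwise $y$ is a limit vertex with $p(y) \notin p(U)$.
  Since distinct branches share only finitely many nodes, $W = S_y \setminus p^{-1}(p(U))$ is then an open neighbourhood of $y$, and none of its translates meets $U$.

  Suppose that $d$ is a compatible invariant metric.
  Each limit vertex $v$ lies at some distance $r(v) > 0$ from the set of the other limit vertices, and $r$ is $G$-invariant.
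  For each branch $a$, choose $v_a \in p^{-1}(a)$ and an adjacent vertex $w_a$ with $d(v_a,w_a) < r(v_a)/2$.
  There are uncountably many branches and countably many nodes, so $p(w_a) = p(w_b)$ for some $a \neq b$.
  After translating the pair $(v_b,w_b)$ we may assume that $w_a = w_b$.
  Then $d(v_a,v_b) < \max\{r(v_a),r(v_b)\}$, contrary to the definition of $r$.
\end{proof}

\end{document}
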